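\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\iA}{\mathfrak A}
\newcommand{\iS}{\mathcal S}
\newcommand{\iM}{\mathcal M}
\newcommand{\iU}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\vec X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Range}{Range}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform and non-uniform Calder\'on couples}
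\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Banach couple $(X_0,X_1)$ is a Calder\'on couple if, whenever the
  $K$-functional of $y$ is dominated by that of $x$, some operator
  bounded on both spaces maps $x$ to $y$. It is uniform if these
  operators can be chosen with uniformly bounded norms. We settle the
  question whether every Calder\'on couple is uniform by constructing,
  in ZFC, one which is not. In contrast, we prove that a Calder\'on
  couple is uniform whenever $X_0+X_1$ is separable. The same holds for
  reflexive couples, dual couples, and couples of function lattices
  with the Fatou property. Finally, the dual of any regular Calder\'on
  couple is a uniform Calder\'on couple.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X=(X_0,X_1)$ be a Banach couple, with real or complex scalars.
Put $\Sigma=X_0+X_1$ and $\Delta=X_0\cap X_1$, and let $\iA$ be the
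Banach algebra of the linear operators on $\Sigma$ which act boundedly
on both $X_0$ and $X_1$, normed by the larger of the two operator
norms. The \term{$K$-functional} of $x\in\Sigma$ is the concave
function
$$K_x(t)=\inf\bigl\{\norm{x_0}_0+t\norm{x_1}_1\mid
  x=x_0+x_1,\ x_i\in X_i\bigr\},\qquad t>0.$$
We have $K_{Tx}\leq\norm{T}K_x$ for $T\in\iA$. One calls $\X$ a
\term{Calder\'on couple} (or a Calder\'on--Mityagin couple) if,
conversely, $K_y\leq K_x$ implies that $y=Tx$ for some $T\in\iA$. It is
a \term{uniform} Calder\'on couple if one can take $\norm{T}\leq C$
with $C$ independent of $x$ and~$y$. Calder\'on couples are exactly the
couples all of whose interpolation spaces are given by the real
$K$-method. The theory is presented in~\cite{BK:91}.

The first example, $(L_1,L_\infty)$, comes from the work of
Calder\'on~\cite{Calderon:66} and Mityagin~\cite{Mityagin:65}. Many
others followed, among them the couples of weighted
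$L_p$-spaces~\cite{Cwikel:76,Sparr:78} and the couples of rearrangement
invariant spaces studied by Kalton~\cite{Kalton:93}. These examples are
uniform, and it is a long-standing question whether every Calder\'on
couple is; see~\cite{KMS:03,ACN:23}. The Open Mapping Theorem gives a
constant for each fixed $x$, so the question concerns the dependence
on~$x$. We know of no earlier answer, even for separable spaces.

In Section~\ref{sec:generic} we prove that the answer is positive if
$\Sigma$ is separable (Theorem~\ref{t:separable}). We also show that in
an arbitrary Calder\'on couple one constant suffices to solve $Tx=y$
approximately, and to solve it exactly for $x\in\Delta$. This gives a
positive answer for reflexive couples, dual couples and lattices with
the Fatou property, as well as a duality theorem. In
Section~\ref{sec:example} we prove that the answer is negative in
general (Theorem~\ref{t:example}).

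The positive results grow out of an idea of Rosenthal and
Troitsky~\cite{RT:05}, who showed that a norm-closed strictly
semi-transitive operator algebra has closed orbits. They measure a
vector by its distances to an increasing sequence of convex sets. A
contraction preserving the sets cannot increase these distances, while
the distances of a generic vector pass infinitely often above and below
any prescribed rate. When $X_1\subseteq X_0$ and the sets are the
multiples of the unit ball of $X_1$, the distances determine $K_x$. A
Calder\'on couple is thus one in which their obstruction to $Tx=y$ is
the only obstruction. We use the oscillation to build operators rather
than to exclude them. Several generic vectors can be made to take turns
in straying from a given vector $x$. The operators attached to them are
then averaged, and an open mapping iteration removes the remaining
error.

The category argument needs a certain set to have the Baire property,
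and the counterexample escapes it by placing the large constants at an
ultrafilter. The space $X_0$ there is an extension of $c_0$ modelled on
that of Johnson and Lindenstrauss~\cite{JL:74}. Its operators are
controlled through the choice of an almost disjoint family, a strategy
also used, for example, by Koszmider and Laustsen~\cite{KL:21}.

\section{Preliminaries}

We norm $\Sigma$ by $\norm{x}=K_x(1)$ and write $Z$ for the closure of
$\Delta$ in~$\Sigma$. The function $K_x(t)$ is non-decreasing and
$K_x(t)/t$ is non-increasing, so
\begin{equation}\label{eq:equiv}
  \min(1,t)\norm{x}\leq K_x(t)\leq\max(1,t)\norm{x}.
\end{equation}
Hence, for any strictly positive function $\varphi$ on $(0,\infty)$,
the vectors $y$ with $\sup_tK_y(t)/\varphi(t)<\infty$ form a Banach
space $Y_\varphi$ under this supremum. For $u\in\Delta$ let
$J(t,u)=\max(\norm{u}_0,t\norm{u}_1)$. For $C>0$ put
$$G_C=\bigl\{x\in\Sigma\mid K_y\leq K_x\text{ implies }y=Tx
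  \text{ for some }T\in\iA,\ \norm{T}\leq C\bigr\}.$$
This set is closed under scalar multiples, and $\X$ is a uniform
Calder\'on couple exactly when $G_C=\Sigma$ for some~$C$. The first
lemma is the counterpart of the criterion for strict cyclicity
in~\cite[Section~2]{RT:05}.

\begin{lemma}\label{l:open}
  Let $x\in\Sigma$ be non-zero.
  \begin{enumerate}
  \item If $\X$ is a Calder\'on couple, then $x\in G_C$ for some $C$.
  \item If for every $y$ with $K_y\leq K_x$ there is $T\in\iA$ with
    $\norm{T}\leq C$ and $K_{Tx-y}\leq\frac12K_x$, then $x\in G_{2C}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), apply the Open Mapping Theorem to the surjection
  $T\mapsto Tx$ from $\iA$ onto $Y_{K_x}$. For (2), start with $y_0=y$
  and choose $T_n$ with $\norm{T_n}\leq2^{-n}C$ so that
  $y_{n+1}=y_n-T_nx$ satisfies $K_{y_{n+1}}\leq2^{-n-1}K_x$. Then
  $\sum_{n\geq0}T_n$ maps $x$ to~$y$.
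\end{proof}

We quote the $K$-divisibility theorem for finite sums only.

\begin{theorem}[{Brudny\u\i--Krugljak~\cite[Section~3.2]{BK:91}}]
  \label{t:div}
  There is an absolute constant $\gamma\geq1$ with the following
  property. If $y\in\Sigma$ and $K_y\leq\psi_1+\dots+\psi_n$, where the
  $\psi_j$ are non-negative concave functions on $(0,\infty)$, then
  $y=y_1+\dots+y_n$ with $K_{y_j}\leq\gamma\psi_j$ for every~$j$.
\end{theorem}

Small corrections will be made with rank-one operators. For $i=0,1$ let
$$d_i(x)=\dist(x,X_{1-i})
  =\inf\bigl\{\norm{p}_i\mid p\in X_i,\ x-p\in X_{1-i}\bigr\}.$$

\begin{lemma}\label{l:rank-one}
  Let $x\in\Sigma$ be non-zero.
  \begin{enumerate}
  \item If $u\in\Delta$ and $t>0$, then $u=Rx$ for some $R\in\iA$ with
    $\norm{R}\leq J(t,u)/K_x(t)$.
  \item If $u\in X_i$ and $d_i(x)>0$, then $u=Rx$ for some $R\in\iA$
    with $\norm{R}\leq\norm{u}_i/d_i(x)$.
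  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $p$ be the seminorm $z\mapsto K_z(t)$ in (1) and $d_i$ in (2).
  Take a linear functional $f$ with $\abs{f}\leq p$ and $f(x)=p(x)$,
  and put $Rz=f(z)u/p(x)$.
\end{proof}

The following fact is known (see~\cite{Cwikel:76,BK:91}); its proof is
short.

\begin{lemma}\label{l:closed}
  In a Calder\'on couple, $X_0=Y_1$ and $X_1=Y_t$ with equivalent
  norms. Here $1$ and $t$ stand for the corresponding functions of~$t$.
\end{lemma}

\begin{proof}
  Suppose that $K_x$ is bounded, and write $x=x_0+x_1$ with
  $x_i\in X_i$. Then $K_{x_1}(t)\leq M\min(1,t)$ for some $M$. If
  $\Delta=\{0\}$, then $K_{x_1}(t)=t\norm{x_1}_1$, so $x_1=0$.
  Otherwise, \eqref{eq:equiv} gives $u\in\Delta$ with
  $K_{x_1}\leq K_u$, so $x_1\in\iA u\subseteq\Delta$. In both cases
  $x\in X_0$. The contractive inclusion $X_0\to Y_1$ is therefore onto,
  hence an isomorphism. The proof for $X_1$ is symmetric.
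\end{proof}

Until the end of Section~\ref{sec:generic}, $\X$ is a Calder\'on
couple. Replacing the norms of $X_0$ and $X_1$ by those of $Y_1$ and
$Y_t$ does not change the $K$-functional. Indeed, the new norms are
smaller, and they still satisfy
$K_{x_0+x_1}(t)\leq\norm{x_0}_0+t\norm{x_1}_1$. So we may assume that
\begin{equation}\label{eq:norms}
  \norm{x}_0=\sup_{t>0}K_x(t),\qquad\norm{x}_1=\sup_{t>0}K_x(t)/t,
\end{equation}
and that $x\in X_i$ whenever the corresponding supremum is finite. The
next lemma allows us to work inside~$Z$.

\begin{lemma}\label{l:reduce}
  If $K_y\leq K_x$, then there are $S,R\in\iA$ with $\norm{S}\leq5$ and
  $\norm{R}\leq4\gamma$ such that $Sx\in Z$ and
  $K_{y-Rx}\leq\gamma K_{Sx}$.
\end{lemma}

\begin{proof}
  Write $d_i=d_i(x)$. If $d_i>0$, choose $p_i\in X_i$ with
  $x-p_i\in X_{1-i}$ and $\norm{p_i}_i\leq2d_i$; otherwise let $p_i=0$.
  Put $x'=x-p_0-p_1$. By Lemma~\ref{l:rank-one}(2), $x'=Sx$ with
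  $\norm{S}\leq5$. Since $d_0(x')=d_1(x')=0$, there are $a_i\in X_i$ of
  arbitrarily small norm with $x'-a_i\in X_{1-i}$. Then
  $x'-a_0-a_1\in\Delta$, so $x'\in Z$.

  We have $K_y(t)\leq K_{x'}(t)+2d_0+2d_1t$. By Theorem~\ref{t:div}
  and~\eqref{eq:norms}, $y=y'+q_0+q_1$ with $K_{y'}\leq\gamma K_{x'}$
  and $\norm{q_i}_i\leq2\gamma d_i$. Lemma~\ref{l:rank-one}(2) gives
  $q_0+q_1=Rx$ with $\norm{R}\leq4\gamma$.
\end{proof}

Finally, we show that in Lemma~\ref{l:open}(2) one may ignore large $t$
if $x\in X_0$, and small $t$ if $x\in X_1$.

\begin{definition}
  Let $x\neq0$ and $0\leq a\leq1\leq b\leq\infty$. The set
  $I=[a,b]\cap(0,\infty)$ is a \term{window} for $x$ if the following
  hold.
  \begin{enumerate}
  \item If $x\in X_0$, then $b<\infty$ and $\norm{x}_0\leq2K_x(b)$;
    otherwise $b=\infty$.
  \item If $x\in X_1$, then $a>0$ and $a\norm{x}_1\leq2K_x(a)$;
    otherwise $a=0$.
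  \end{enumerate}
\end{definition}

By~\eqref{eq:norms}, every non-zero $x$ has a window $I$, and
\begin{equation}\label{eq:compact}
  \bigl\{t\in I\mid\min(1,t)\geq\delta K_x(t)\bigr\}
  \text{ is compact for every }\delta>0.
\end{equation}

\begin{lemma}\label{l:window}
  Let $I$ be a window for $x$. Suppose that for every $y$ with
  $K_y\leq K_x$ there is $T\in\iA$ with $\norm{T}\leq C$ and
  $K_{Tx-y}\leq\frac1{10}K_x$ on~$I$. Then $x\in G_{10C+12}$.
\end{lemma}

\begin{proof}
  Take such $y$ and $T$, and put $\varphi=K_x$ and $e=Tx-y$. Note that
  $K_e\leq(C+1)\varphi$ everywhere. If $b<\infty$, write $e=(e-u)+u$
  with $\norm{e-u}_0+b\norm{u}_1\leq\varphi(b)/5$. Then
  $$K_u\leq\varphi/5\text{ on }(0,b],\qquad
    K_{e-u}\leq\varphi/5\text{ on }[b,\infty).$$
  Since $\norm{e}_0\leq(C+1)\norm{x}_0\leq2(C+1)\varphi(b)$, we have
  $u\in\Delta$ and $J(b,u)\leq(2C+3)\varphi(b)$. In the same way, if
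  $a>0$, write $e=v+(e-v)$ with
  $\norm{v}_0+a\norm{e-v}_1\leq\varphi(a)/5$. Then $v\in\Delta$,
  $J(a,v)\leq(2C+3)\varphi(a)$, and
  $$K_v\leq\varphi/5\text{ on }[a,\infty),\qquad
    K_{e-v}\leq\varphi/5\text{ on }(0,a].$$
  Put $u=0$ if $b=\infty$, and $v=0$ if $a=0$. By
  Lemma~\ref{l:rank-one}(1), $u+v=Rx$ with $\norm{R}\leq4C+6$. The
  $K$-functional of $(T-R)x-y=e-u-v$ is at most
  $(\frac1{10}+\frac25)\varphi$ on $I$, and at most $\frac25\varphi$
  off~$I$. Now apply Lemma~\ref{l:open}(2).
\end{proof}

\section{Generic vectors in Calder\'on couples}
\label{sec:generic}

A vector of $G_C$ lends its operators to every other vector, with an
error controlled separately at each~$t$.

\begin{lemma}\label{l:transfer}
  If $u\in G_C$ and $K_y\leq K_x$, then there is $T\in\iA$ with
  $\norm{T}\leq\gamma C$ and $K_{Tx-y}\leq\gamma(C+1)K_{x-u}$.
\end{lemma}

\begin{proof}
  Since $K_y\leq K_u+K_{x-u}$, Theorem~\ref{t:div} gives $y=y'+y''$
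  with $K_{y'}\leq\gamma K_u$ and $K_{y''}\leq\gamma K_{x-u}$. Choose
  $T$ with $Tu=y'$ and $\norm{T}\leq\gamma C$. Then
  $Tx-y=T(x-u)-y''$.
\end{proof}

In what follows, category is taken relative to the Banach space $Z$.

\begin{proposition}\label{p:category}
  There is a constant $C$ such that $G_C$ meets every non-empty open
  subset of $Z$ in a set of second category.
\end{proposition}

\begin{proof}
  We may assume that $Z\neq\{0\}$. By Lemma~\ref{l:open}(1) and Baire's
  theorem, some $G_{C_0}\cap Z$ is of second category. By the Banach
  Category Theorem, there is a non-empty open set $O\subseteq Z$ such
  that $G_{C_0}$ meets each non-empty open subset of $O$ in a set of
  second category. Choose $u\in\Delta$ and $r>0$ so that $O$ contains
  the closed ball of $Z$ with centre $u$ and radius~$r$. Put
  $M=1+J(1,u)/r$ and $C=M^2C_0$.

  It suffices to consider the neighbourhoods of a non-zero $x\in Z$,
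  and we are free to multiply $x$ by a non-zero scalar. Assume then
  that $\norm{x}=r$, and take $f\in\Sigma^*$ with $f(x)=1$ and
  $\norm{f}=1/r$. After changing the signs of $x$ and $f$ if necessary,
  $\abs{1+f(u)}\geq1$. The operators
  $$Vz=z+f(z)u,\qquad V^{-1}z=z-\frac{f(z)}{1+f(u)}u$$
  have norm at most $M$ in $\iA$. They are homeomorphisms of $Z$, and
  $Vx\in O$. So it remains to check that $Vz\in G_{C_0}$ implies
  $z\in G_C$. If $K_y\leq K_z$, then $K_y\leq MK_{Vz}$. Hence $y=TVz$
  with $\norm{T}\leq MC_0$, and $\norm{TV}\leq C$.
\end{proof}

Density of $G_C\cap Z$ in $Z$ is already enough for the following
general result.

\begin{theorem}\label{t:approx}
  For every Calder\'on couple there is a constant $C$ such that
  \begin{enumerate}
  \item if $K_y\leq K_x$, then $y$ lies in the closure in $\Sigma$ of
    $\{Tx\mid T\in\iA,\ \norm{T}\leq C\}$;
  \item $\Delta\subseteq G_C$.
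  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $C_1$ be the constant of Proposition~\ref{p:category}. For
  $x\in Z$, apply Lemma~\ref{l:transfer} with $u\in G_{C_1}$ tending
  to~$x$. This gives (1) with the constant $\gamma C_1$. By
  Lemma~\ref{l:reduce}, (1) holds for all $x$ with the constant
  $C_2=5\gamma^2C_1+4\gamma$. A non-zero $x\in\Delta$ has a compact
  window, so (1), \eqref{eq:equiv} and Lemma~\ref{l:window} show that
  $x\in G_{10C_2+12}$.
\end{proof}

A couple $(E_0,E_1)$ is \term{regular} if $E_0\cap E_1$ is dense in
both spaces. In that case $E_0^*$ and $E_1^*$ embed in
$(E_0\cap E_1)^*$ and form the \term{dual couple}.

\begin{corollary}\label{c:dual-type}
  A Calder\'on couple $\X$ is uniform in each of the following cases.
  \begin{enumerate}
  \item $X_0$ and $X_1$ are reflexive.
  \item $\X$ is the dual of a regular couple.
  \item $X_0$ and $X_1$ are K\"othe function spaces over a
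    $\sigma$-finite measure $\mu$ with the Fatou property, that is,
    each $X_i$ is is isometrically equal to its second K\"othe
    dual~$X_i''$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We return to the original norms, which affects only the constant in
  Theorem~\ref{t:approx}. It suffices to find a linear map $L$ from the
  bounded sequences in $\Sigma$ to $\Sigma$ which extends the norm
  limit and takes sequences in the unit ball of $X_i$ to that ball.
  Indeed, if $\norm{T_n}\leq C$ and $T_nx\to y$, then $Tz=L(T_nz)$
  defines $T\in\iA$ with $\norm{T}\leq C$ and $Tx=y$. Note that a
  bounded sequence in $\Sigma$ is a sum of bounded sequences in $X_0$
  and $X_1$, so only the latter need attention.

  In (1) and (2), let $L$ be the weak, respectively weak$^*$, limit
  along a free ultrafilter. In (3), choose a strictly positive
  $w\in X_0'\cap X_1'$, so that $\Sigma$ embeds in $L_1(w\,d\mu)$. Let
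  $\zeta$ be the weak$^*$ limit of $(z_n)$ in $L_1(w\,d\mu)^{**}$ along
  the ultrafilter, and let $z=L(z_n)$ be its image under the band
  projection onto $L_1(w\,d\mu)$. Suppose that $\norm{z_n}_i\leq1$ for
  all~$n$. If $g\geq0$ is in the unit ball of $X_i'$ and $g/w$ is
  bounded, then $\int\abs{z}g\,d\mu\leq\abs{\zeta}(g/w)\leq1$. By
  monotone convergence, $z$ is in the unit ball of $X_i''=X_i$.
\end{proof}

In general there is no such limit $L$, and we must control the error at
all points of a window at once. This is the purpose of the main lemma,
a version for several vectors of the category lemma
in~\cite[Section~3]{RT:05}. The $K$-functional of a generic vector is
small only from time to time, but finitely many generic vectors can be
chosen so that no two of them are large at the same time.

\begin{lemma}\label{l:turns}
  Let $I$ be a window for $x$, let $H$ be residual in $Z$, and let
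  $m\in\N$ and $\eta>0$. Then there are $w_1,\dots,w_m\in H$ such that,
  for each $t\in I$, the inequality $K_{w_i}(t)\leq\eta K_x(t)$ fails
  for at most one~$i$.
\end{lemma}

\begin{proof}
  Choose dense open sets $O_1\supseteq O_2\supseteq\cdots$ in $Z$ whose
  intersection is contained in~$H$. For $n\leq0$ put $v_n=0$, $B_n=Z$
  and $I_n=\varnothing$. For $n\geq1$ we construct $v_n\in\Delta$, a
  closed ball $B_n$ of $Z$ with centre $v_n$ and radius in $(0,1/n]$,
  and a compact set $I_n\subseteq I$ containing $I_{n-1}$ and
  $I\cap[1/n,n]$, such that
  \begin{enumerate}
  \item[(a)] $B_n\subseteq O_n\cap B_{n-m}$;
  \item[(b)] $K_{w-v_{n-m}}\leq\frac\eta2K_x$ on $I_{n-1}$ for all
    $w\in B_n$;
  \item[(c)] $K_{v_n}\leq\frac\eta2K_x$ on $I\setminus I_n$.
  \end{enumerate}
  Since $I_{n-1}$ is compact, \eqref{eq:equiv} shows that the
  inequality in (b) holds for all $w$ near $v_{n-m}$. As $O_n$ is open
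  and dense and $\Delta$ is dense, we can choose $v_n$ and $B_n$
  satisfying (a) and~(b). Since $K_{v_n}(t)\leq J(1,v_n)\min(1,t)$, we
  can then use~\eqref{eq:compact} to choose $I_n$ satisfying~(c).

  Let $w_i$ be the common point of the balls $B_n$ with
  $n\equiv i\pmod m$. By (a), $w_i\in H$. Fix $t\in I$, say
  $t\in I_l\setminus I_{l-1}$. If $i\not\equiv l\pmod m$, take
  $n\equiv i\pmod m$ with $l<n<l+m$. Then $t\in I_{n-1}$ and
  $t\notin I_{n-m}$. Condition (c) is trivially true for non-positive
  indices, so (b) and (c) give
  $K_{w_i}(t)\leq K_{w_i-v_{n-m}}(t)+K_{v_{n-m}}(t)\leq\eta K_x(t)$.
\end{proof}

We can now prove the first of our two main results.

\begin{theorem}\label{t:separable}
  If $\X$ is a Calder\'on couple and $X_0+X_1$ is separable, then $\X$
  is uniform.
\end{theorem}

\begin{proof}
  Let $C$ be as in Proposition~\ref{p:category}, and put
  $M=\gamma(C+1)$ and
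  $\mathcal B=\{T\in\iA\mid\norm{T}\leq\gamma C\}$.
  By~\eqref{eq:norms}, $\mathcal B$ consists of the operators $T$ on
  $\Sigma$ with $K_{Tz}\leq\gamma CK_z$ for all~$z$. It is therefore a
  bounded, strongly closed set of operators on a separable Banach
  space, hence a Polish space in the strong operator topology.

  Fix a non-zero $x\in Z$, a window $I$ for $x$, and $y$ with
  $K_y\leq K_x$. Let
  $$H=\bigl\{w\in Z\mid K_{Tx-y}\leq MK_w
     \text{ for some }T\in\mathcal B\bigr\}.$$
  This is the projection of a closed subset of $\mathcal B\times Z$. So
  $H$ is analytic, and hence has the Baire
  property~\cite[Section~21]{Kechris:95}. By Lemma~\ref{l:transfer},
  $H$ contains $x-(G_C\cap Z)$. Thus $H$ is of second category in every
  non-empty open subset of $Z$, and it follows that $H$ is residual.

  Take an integer $m\geq20M$ and apply Lemma~\ref{l:turns} with
  $\eta=1/m$. Let $T_i\in\mathcal B$ witness that $w_i\in H$. At each
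  $t\in I$ we have $K_{T_ix-y}(t)\leq\frac MmK_x(t)$ for all but at
  most one~$i$. For the exceptional index we still have
  $K_{T_ix-y}(t)\leq(\gamma C+1)K_x(t)\leq MK_x(t)$. Hence the operator
  $T=\frac1m\sum_iT_i\in\mathcal B$ satisfies
  $$K_{Tx-y}\leq\frac{2M}{m}K_x\leq\frac1{10}K_x\quad\text{on }I.$$
  By Lemma~\ref{l:window}, $Z\subseteq G_{C'}$ with $C'=10\gamma C+12$.
  Lemma~\ref{l:reduce} now gives $\Sigma=G_{5\gamma C'+4\gamma}$.
\end{proof}

The last result of the section needs no separability. It combines
Theorem~\ref{t:approx}(2) with a duality argument of a familiar kind.

\begin{corollary}\label{c:duality}
  The dual of a regular Calder\'on couple is a uniform Calder\'on
  couple.
\end{corollary}

\begin{proof}
  The conclusion is unaffected by equivalent renorming, so we
  assume~\eqref{eq:norms}. Let $C$ be as in Theorem~\ref{t:approx}. For
  $f\in X_0^*+X_1^*=\Delta^*$, the number $K_f(1/t)$ is the norm of $f$
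  with respect to $J(t,\cdot)$; see~\cite[Section~2.7]{BL:76}. Suppose
  that $K_g\leq K_f$, and let $x\in\Delta$ be non-zero.

  Choose a window $[2^{-N},2^N]$ for~$x$. Let $\psi$ be the continuous
  piecewise affine function which vanishes at $0$, agrees with $K_x$ at
  the nodes $2^k$, $\abs{k}\leq N$, and is constant after $2^N$. Then
  $\psi$ is concave and $\psi\leq K_x\leq2\psi$. In particular,
  $\psi(t)=\sum_{\abs{k}\leq N}\lambda_k\min(1,2^{-k}t)$ with
  $\lambda_k\geq0$. By Theorem~\ref{t:div}, $x=\sum_ku_k$ with
  $J(2^k,u_k)\leq2\gamma\lambda_k$. Choose $v_k\in\Delta$ with
  $J(2^k,v_k)\leq\lambda_k$ and
  $f(v_k)\geq\frac12\lambda_kK_f(2^{-k})$. Then $y=\sum_kv_k$ satisfies
  $K_y\leq\psi\leq K_x$, so $y=Tx$ with $\norm{T}\leq C$. Therefore
  $$\abs{g(x)}\leq2\gamma\sum_k\lambda_kK_f(2^{-k})
    \leq4\gamma f(y)=4\gamma(T^*f)(x).$$
  The set of all $Sf$, where $S$ is an operator of the dual couple with
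  $\norm{S}\leq4\gamma C$, is absolutely convex. It is also
  weak$^*$-compact in $\Delta^*$, by the theorems of Alaoglu and
  Tychonoff. The last inequality shows that no $x\in\Delta$ separates
  $g$ from this set, so $g$ belongs to it.
\end{proof}

\section{A non-uniform Calder\'on couple}
\label{sec:example}

The aim of this section is the following result.

\begin{theorem}\label{t:example}
  There is a Calder\'on couple $(X_0,X_1)$ which is not uniform.
  Moreover, $X_1$ is isometric to $\ell_\infty$ and compactly embedded
  in $X_0$, and its closure in $X_0$ is isometric to~$c_0$.
\end{theorem}

We start from a uniform couple $(c_0,X_1)$ and enlarge $c_0$. Each
operator needed for the Calder\'on property will extend to the larger
space, but some only at a high cost. The combinatorial ingredient is
obtained by a diagonalization in the style of Sierpi\'nski. A family of
sets is \term{almost disjoint} if any two members have finite
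intersection, and $\cc$ is the cardinality of the continuum.

\begin{lemma}\label{l:family}
  There are a free ultrafilter $\iU$ on $\N$, an almost disjoint family
  $(A_\alpha)_{\alpha<\cc}$ of infinite subsets of $\N$, and positive
  integers $n_\alpha\leq\min A_\alpha$ with the following property.
  Given $n\in\N$, $A\in\iU$ and functions
  $h,\sigma_1,\dots,\sigma_l\colon\N\to\N$, there are a finite set
  $D\subseteq\cc$ and uncountably many $\alpha$ such that
  \begin{enumerate}
  \item $n_\alpha=n$ and $A_\alpha\subseteq A$;
  \item $k'>h(k)$ whenever $k<k'$ are in $A_\alpha$;
  \item $\sigma_i(A_\alpha)\cap A_\beta$ is finite for all $i\leq l$
    and all $\beta\notin D\cup\{\alpha\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $(r_k)$ enumerate the rationals of $[0,1]$ without repetition.
  The sets $A$ for which $\{r_k\mid k\in A\}$ is nowhere dense form a
  proper ideal containing the finite sets. Let $\iU$ be an ultrafilter
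  disjoint from this ideal.

  Call $(n,A,h,\sigma_1,\dots,\sigma_l)$ a task. For a given task,
  consider the compact set of all limits of subsequences of
  \begin{equation}\label{eq:tuples}
    \bigl(r_k,r_{\sigma_1(k)},\dots,r_{\sigma_l(k)}\bigr)_{k\in A}
  \end{equation}
  in $[0,1]^{l+1}$, with coordinates numbered from $0$ to~$l$. Its
  projection on coordinate $0$ contains an interval. Recall that a
  continuous function on a compact metric space with uncountable range
  is one-to-one on some Cantor subset (apply the perfect set theorem to
  the image of a Borel section). If the domain is uncountable and the
  range is countable, then the function is constant on some Cantor
  subset. Treating the coordinates in turn, we find a Cantor set $P$ of
  limits of~\eqref{eq:tuples} on which coordinate $0$ is one-to-one and
  every other coordinate is one-to-one or constant. Fix one such $P$
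  for each task.

  There are $\cc$ tasks. List them in a sequence of length $\cc$ in
  which each occurs uncountably often. At step $\alpha$, choose a point
  $p^\alpha$ in the set $P$ of the current task as follows: for each
  coordinate $i$ which is one-to-one on $P$, the number $p_i^\alpha$
  must differ from all coordinates of all $p^\beta$ with
  $\beta<\alpha$. This excludes fewer than $\cc$ points of~$P$. Let
  $n_\alpha=n$, and let $A_\alpha\subseteq A\cap[n,\infty)$ be an
  infinite set satisfying (2) along which \eqref{eq:tuples} converges
  to~$p^\alpha$.

  The numbers $p_0^\alpha$ are distinct, so the sets $A_\alpha$ are
  almost disjoint. Suppose that $\sigma_i(A_\alpha)\cap A_\beta$ is
  infinite and $\beta\neq\alpha$. Then $p_i^\alpha=p_0^\beta$. The
  choice of $p^\beta$ rules out $\beta>\alpha$, and the choice of
  $p^\alpha$ then forces coordinate $i$ to be constant on~$P$. So (3)
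  holds if $D$ is the set of those $\beta$ for which $p_0^\beta$ is the
  value of a coordinate constant on $P$. This set has at most $l$
  elements and depends only on the task.
\end{proof}

We now define the couple. Let $\Lambda=\{(k,n)\in\N^2\mid n\leq k\}$,
and call $\abs{p}=k$ the \term{level} of $p=(k,n)$. Write $\ell_\infty$
and $c_0$ for the corresponding spaces over $\Lambda$, and $[z]$ for
the class of $z$ in $\ell_\infty/c_0$. Put
$$X_1=\bigl\{z\in c_0\mid
   \norm{z}_1=\sup_p\abs{p}!\,\abs{z_p}<\infty\bigr\}.$$
This space is isometric to $\ell_\infty$, and its inclusion in $c_0$ is
a compact contraction with dense range.

Let $\iS$ be the set of pairs $s=(m_s,\tau_s)$ with the following
properties. First, $\tau_s\colon\Lambda\to\Lambda$, and $\Range\tau_s$
has at most one point on each level. Second, $m_s$ is a scalar function
on $\Lambda$ with
\begin{equation}\label{eq:weights}
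  \abs{m_s(p)}\leq\min\bigl(1,\abs{\tau_s(p)}!/\abs{p}!\bigr).
\end{equation}
Such a pair acts by $(sz)_p=m_s(p)z_{\tau_s(p)}$. This is a contraction
on $\ell_\infty$ and on $X_1$, hence also on $c_0$ and on
$\ell_\infty/c_0$. Composition of these operators corresponds to the
product
$$ss'=\bigl(m_s\cdot(m_{s'}\circ\tau_s),\ \tau_{s'}\circ\tau_s\bigr),$$
which makes $\iS$ a semigroup. Let $\iM$ be $\iS$ with the identity
$\iota=(1,\mathrm{id})$ adjoined.

For $s\in\iS$ the sets $\{k\mid(k,n)\in\Range\tau_s\}$, $n\in\N$, are
disjoint, so at most one of them is in~$\iU$. Put $\rho(s)=n$ if the
$n$-th set is in $\iU$, and $\rho(s)=1$ if none is. Also put
$\rho(\iota)=1$. Since $\Range\tau_{ss'}\subseteq\Range\tau_{s'}$, we
have $\rho(ss')\leq\rho(s')$ for $s,s'\in\iS$. Consequently,
\begin{equation}\label{eq:submult}
  \rho(ss')\leq\rho(s)\rho(s')\qquad(s,s'\in\iM).
\end{equation}

The sets $B_\alpha=A_\alpha\times\{n_\alpha\}$ are almost disjoint
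subsets of~$\Lambda$. So, if $W=\ell_2(\cc)$ with unit vectors
$e_\alpha$, there is a contraction $\xi_0\colon W\to\ell_\infty/c_0$
with $\xi_0e_\alpha=[1_{B_\alpha}]$. Let $Q$ be the Banach space of
families $q=(q_s)_{s\in\iM}$ in $W$ with
$\norm{q}=\sum_s\rho(s)\norm{q_s}<\infty$. Define a contraction
$\xi\colon Q\to\ell_\infty/c_0$ by $\xi q=\sum_ss\,\xi_0q_s$, and let
$$X_0=\bigl\{(z,q)\in\ell_\infty\oplus Q\mid[z]=\xi q\bigr\},\qquad
  \norm{(z,q)}_0=\max(\norm{z}_\infty,\norm{q}).$$
We identify $z\in c_0$ with $(z,0)$. Then
$X_1\subseteq c_0\subseteq X_0=\Sigma$, and $c_0$ is the closure
of~$X_1$. Since $\norm{\xi}\leq1$, the map $(z,q)\mapsto q$ identifies
$X_0/c_0$ isometrically with~$Q$.

\begin{proposition}\label{p:calderon}
  The couple $(X_0,X_1)$ is a Calder\'on couple.
\end{proposition}

\begin{proof}
  We first extend each $s\in\iS$ to an element of~$\iA$. For $q\in Q$
  let $(s\cdot q)_r=\sum_{ss'=r}q_{s'}$. Then
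  $\xi(s\cdot q)=s\,\xi q$, and $\norm{s\cdot q}\leq\rho(s)\norm{q}$
  by~\eqref{eq:submult}. So $(z,q)\mapsto(sz,s\cdot q)$ is the required
  extension.

  Suppose that $x\neq0$ and $K_y\leq K_x$. If $x\notin c_0$, then
  $d_0(x)>0$, and $y\in\iA x$ by Lemma~\ref{l:rank-one}(2), whose proof
  is valid in any couple. So let $x\in c_0$. Then $K_x(t)\to0$ as
  $t\to0$. The same is true of $K_y$, so $y\in c_0$. For $z\in c_0$,
  the $K$-functional is that of the couple $(c_0,X_1)$. Splitting the
  coordinates according to whether $t\abs{p}!\leq1$ gives
  $$N_z(t)\leq K_z(t)\leq2N_z(t),\quad\text{where}\quad
    N_z(t)=\sup_p\abs{z_p}\min(1,t\abs{p}!).$$
  On each level $j$ choose one point $p_j$ at which $\abs{x_p}$ is
  largest. For $p\in\Lambda$, the supremum defining $N_x(1/\abs{p}!)$
  is attained at some $p_j$, because $x\in c_0$. Call this point
  $\tau(p)$. Then $x_{\tau(p)}\neq0$ and
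  $$\abs{y_p}\leq N_y(1/\abs{p}!)\leq2N_x(1/\abs{p}!)
    =2\abs{x_{\tau(p)}}\min\bigl(1,\abs{\tau(p)}!/\abs{p}!\bigr).$$
  With $m(p)=y_p/(2x_{\tau(p)})$, we obtain $s=(m,\tau)\in\iS$ and
  $y=2sx$.
\end{proof}

The lower estimate uses a standard property of operators from a Hilbert
space into an $\ell_1$-sum.

\begin{lemma}\label{l:finite}
  Let $V\colon W\to Q$ be a bounded operator with components
  $V_s\colon W\to W$, and let $\varepsilon>0$. Then there is a finite
  set $F\subseteq\iM$ such that
  $\sum_{s\notin F}\rho(s)\norm{V_sw}\leq\varepsilon\norm{w}$ for all
  $w\in W$.
\end{lemma}

\begin{proof}
  Otherwise there are norm-one functionals $g_1,g_2,\ldots$ on $Q$,
  depending on disjoint finite sets of coordinates, with
  $\norm{V^*g_j}>\varepsilon$. We have $\norm{\sum_{j\leq N}\pm g_j}=1$
  for all signs. Averaging over the signs in the Hilbert space $W^*$
  gives
  $N\varepsilon^2\leq\sum_{j\leq N}\norm{V^*g_j}^2\leq\norm{V}^2$ for
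  every $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
  Only the failure of uniformity remains to be proved. Let
  $\delta_p$, $p\in\Lambda$, be the unit vectors of~$c_0$. Fix $n\geq2$
  and put
  $$x=\sum_{k\geq n}(k!)^{-1/2}\delta_{(k,n)},\qquad
    y=\sum_{k\geq n}(k!)^{-1/2}\delta_{(k,1)}.$$
  Permuting the coordinates within levels preserves the norms of $c_0$
  and $X_1$, so $K_x=K_y$. Suppose that $T\in\iA$ and $Tx=y$. We shall
  show that $\norm{T}\geq n$.

  The operator $T$ leaves $c_0$ invariant. For $v\in X_0$ let $g_k(v)$
  be the $(k,1)$-coordinate of the $\ell_\infty$-component of $Tv$, and
  put $t_{kj}=g_k(\delta_{(j,n)})$ for $j\geq n$. Then
  $\sum_j\abs{t_{kj}}\leq\norm{T}$, and $t_{kj}\to0$ as $k\to\infty$
  for each~$j$. So we can choose $h\colon\N\to\N$ such that
  \begin{equation}\label{eq:sparse}
    \sum_{j>h(k)}\abs{t_{kj}}<\frac1k,\qquad
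    \sum_{j\leq k}\abs{t_{k'j}}<\frac1k\quad\text{for all }k'>h(k).
  \end{equation}
  For $k>n$, the part of $x$ on the levels below $k$ has $X_1$-norm
  $((k-1)!)^{1/2}$, and the part on the levels above $k$ has $X_0$-norm
  $((k+1)!)^{-1/2}$. Also $\abs{g_k(v)}$ is at most
  $\norm{T}\norm{v}_1/k!$ for $v\in X_1$, and at most
  $\norm{T}\norm{v}_0$ for $v\in X_0$. Since $g_k(x)=(k!)^{-1/2}$, it
  follows that
  \begin{equation}\label{eq:diagonal}
    \abs{t_{kk}-1}\leq2\norm{T}/\sqrt k.
  \end{equation}

  Next we pass to the quotient. Identify $W$ with the summand of $Q$
  indexed by~$\iota$. Let $V\colon W\to Q$ be the restriction of the
  operator induced by $T$ on $X_0/c_0=Q$, so that
  $\norm{V}\leq\norm{T}$. The vector $b_\alpha=(1_{B_\alpha},e_\alpha)$
  belongs to $X_0$, and
  \begin{equation}\label{eq:image}
    Tb_\alpha=(z^\alpha,Ve_\alpha),\qquad\text{where}\quad
    [z^\alpha]=\sum_{s\in\iM}s\,\xi_0V_se_\alpha.
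  \end{equation}
  The restriction of $g_k$ to $c_0$ is an element of $\ell_1(\Lambda)$,
  which defines a functional $\tilde g_k$ on $\ell_\infty$. The bounded
  functional $(z,q)\mapsto g_k(z,q)-\tilde g_k(z)$ vanishes on $c_0$,
  so it factors through~$Q$. A bounded functional on $W$ vanishes at
  all but countably many~$e_\alpha$. Hence, for all but countably many
  $\alpha$ with $n_\alpha=n$,
  \begin{equation}\label{eq:rows}
    z^\alpha_{(k,1)}=\tilde g_k(1_{B_\alpha})=\sum_{j\in A_\alpha}t_{kj}
    \qquad\text{for all }k.
  \end{equation}

  Fix $\varepsilon>0$, take $F$ from Lemma~\ref{l:finite}, and let
  $F_0=\{s\in F\mid\rho(s)\neq n\}$. The set
  $$A=\bigl\{j\geq n\mid(j,n)\neq\tau_s(k,1)
     \text{ for all }s\in F_0\text{ and all }k\bigr\}$$
  belongs to~$\iU$. Indeed, each $s\in F_0\cap\iS$ excludes a set
  outside $\iU$ by the definition of $\rho$, and $\iota$ excludes
  nothing because $n\neq1$. Apply Lemma~\ref{l:family} to $n$, $A$, $h$
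  and the functions $\sigma_s(k)=\abs{\tau_s(k,1)}$, $s\in F_0$. We
  obtain a finite set $D$ and uncountably many $\alpha$. Among these,
  fix one for which \eqref{eq:rows} holds and
  \begin{equation}\label{eq:orth}
    \langle V_se_\alpha,e_\beta\rangle=0
    \qquad(s\in F_0,\ \beta\in D).
  \end{equation}
  This is possible because each of the two requirements excludes only
  countably many~$\alpha$.

  Define a seminorm on $\ell_\infty/c_0$, dominated by the norm, by
  $$\nu[z]=\limsup_{k\to\infty,\ k\in A_\alpha}\abs{z_{(k,1)}}.$$
  By Lemma~\ref{l:family}(2) and~\eqref{eq:sparse}, the sum of
  $\abs{t_{kj}}$ over $j\in A_\alpha\setminus\{k\}$ tends to zero as
  $k\to\infty$ in $A_\alpha$. So \eqref{eq:diagonal}
  and~\eqref{eq:rows} give $\nu[z^\alpha]=1$.

  Now let $s\in F_0$ and $\beta\notin D$. The set
  $B=B_\beta\cap\{\tau_s(k,1)\mid k\in A_\alpha\}$ is finite. For
  $\beta\neq\alpha$ this follows from Lemma~\ref{l:family}(3), and for
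  $\beta=\alpha$ the set is empty since $A_\alpha\subseteq A$. At the
  points $(k,1)$ with $k\in A_\alpha$, the vector $s1_{B_\beta}$ agrees
  with $s1_B$, which lies in~$c_0$. Thus $\nu(s\,\xi_0e_\beta)=0$.
  Together with~\eqref{eq:orth}, this shows that
  $\nu(s\,\xi_0V_se_\alpha)=0$ for every $s\in F_0$. Applying $\nu$
  to~\eqref{eq:image}, we get
  $$1\leq\sum_{s\notin F}\norm{V_se_\alpha}
      +\sum_{\rho(s)=n}\norm{V_se_\alpha}
    \leq\varepsilon+\frac{\norm{Ve_\alpha}}{n}
    \leq\varepsilon+\frac{\norm{T}}{n}.$$
  Since $\varepsilon$ is arbitrary, $\norm{T}\geq n$. As $n$ is
  arbitrary, the couple is not uniform.
\end{proof}

\begin{remark}
  In this couple $Z=c_0$. Hence the separability of $\Sigma$ in
  Theorem~\ref{t:separable} cannot be weakened to the separability
  of~$Z$, and the closure in Theorem~\ref{t:approx}(1) cannot be
  omitted. The couple is not regular. Whether a regular Calder\'on
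  couple of non-separable spaces can fail to be uniform is not decided
  by our arguments.
\end{remark}

\end{document}
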